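\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$\ \emph{#1.}}
\DeclareMathOperator{\Div}{div}

\title{Smoothness of the Br\"odinger pressure up to dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

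\begin{document}

\begin{abstract}
The Br\"odinger problem minimizes the entropy relative to Brownian motion on
the torus among incompressible path measures with a given endpoint law. Its
pressure is known to exist as a distribution. We prove that in dimension
$d\le7$ it is smooth in the open time interval, for every endpoint law and
every viscosity, with bounds that do not depend on the endpoint law. The
minimizer is then a Feynman--Kac transform of Brownian motion. In every
dimension, smoothness holds for an open dense set of endpoint laws, and for
all of them when the viscosity is large.

The proof bounds the cross-ratios of the Feynman--Kac kernel. The restriction
on the dimension comes from a recursion on exponents, which acquires a fixed
point at $d=8$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is about the regularity of entropy minimizers on path space when
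all the time marginals are prescribed, together with the joint law of the
endpoints. The reference measure $R$ is the stationary Brownian motion with
generator $\Delta$ on the torus $\TT$, during the time interval $[0,T]$. By
scaling, $T$ plays the role of the viscosity. A path measure $Q$ is
\emph{incompressible} if $Q_t=\Leb$ for all $t$.

\subsection*{Br\"odinger problem}
Let $\Pi$ be the weakly compact set of probability measures on $\TT\times\TT$
with uniform marginals. For $\gamma\in\Pi$, let
$R^\gamma=\int R^{xy}\,\gamma(dxdy)$ be the corresponding mixture of Brownian
bridges. We consider
\begin{equation}\label{bro}
H(Q|R^\gamma)\to\min;\qquad Q\text{ incompressible},\quad Q_{0T}=\gamma .
\end{equation}
When $\gamma$ has finite entropy, $H(Q|R^\gamma)$ and $H(Q|R)$ differ by a
constant. Then \eqref{bro} is the problem introduced by Arnaudon, Cruzeiro,
L\'eonard and Zambrini \cite{ACLZ} as a viscous version of Brenier's least
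action principle \cite{Bre}. The form \eqref{bro} also allows $\gamma$ to be
carried by the graph of a measure-preserving map.

A competitor is built in \cite{ACLZ}: draw $X_{T/2}$ uniformly and
independently of $(X_0,X_T)$, and interpolate by Brownian bridges. With $h_t$
the heat kernel, it shows that
\begin{equation}\label{value}
\inf\eqref{bro}\le3\max|\log h_{T/2}| .
\end{equation}
Hence \eqref{bro} has a unique solution $P^\gamma$.

The kinematics of $P^\gamma$ is described in \cite{ACLZ} under the assumption
that the pressure is a regular function, and this regularity is left open
there. Baradat \cite{Bar} proved that the pressure exists as a distribution.
Baradat and L\'eonard \cite{BL} obtained the expected exponential form of the
solution when finitely many marginals are prescribed. We refer to
\cite{BM,BCN,GH,CP} for the small noise limit, numerical methods and other
geometries, and to \cite{AF} for the inviscid pressure.

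\subsection*{Aim of this paper}
We say that an incompressible $P$ is \emph{regular} if there is
$p\in C^\infty((0,T)\times\TT)$, with zero mean at each time, such that for
all $0<s<t<T$,
\begin{equation}\label{regular}
\frac{dP_{[s,t]}}{dR_{[s,t]}}
=\exp\Big(\eta_{st}(X_s,X_t)+\int_s^tp(u,X_u)\,du\Big)
\end{equation}
for some smooth $\eta_{st}$. The \emph{pressure} $p$ is then unique. Indeed,
the integral of the difference of two pressures along a path depends only on
the endpoints, so this difference has zero gradient.

The main result is Theorem~\ref{main}: \emph{if $d\le7$, then $P^\gamma$ is
regular for all $\gamma\in\Pi$ and all $T>0$, with interior bounds independent
of $\gamma$}. Theorem~\ref{generic} holds in every dimension: $P^\gamma$ is
regular for $\gamma$ in an open dense subset of $\Pi$, and for every $\gamma$
if $T$ is large. We do not know whether exceptional $\gamma$ exist when $d\ge8$
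and $T$ is small.

The proof is organized around the cross-ratios of the Feynman--Kac kernel of
$p$. In every dimension, a uniform bound on them gives smoothness, and their
logarithms have universally bounded moments. The difficulty is to pass from
moments to a uniform bound, that is, to exclude small regions where paths stay
trapped. One solution of the Feynman--Kac equation can push a path away from a
measure-preserving diffusion only by a limited total amount. Maintaining a trap
of size $r$ therefore takes about $r^{-2}$ different solutions, and these
remain different only if they are themselves stored in traps. A quantitative
form of this argument improves a decay exponent from $\alpha$ to
$d/(d-2\alpha)$. This map has no fixed point exactly when $d<8$.

Several tools come from elsewhere. The maximal logarithmic cross-ratio is
Birkhoff's projective diameter \cite{Bir}, and the moment bounds follow the
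pattern of Moser's iteration. Convex Lyapunov functions for systems with
quadratic growth are classical, see \cite{GS,XZ}. Following the averaged drift
in order to treat a nonlocal term is an idea of Caffarelli and Vasseur
\cite{CV}.

\subsection*{Notation}
The canonical process is $(X_t)$, and $Q_t$, $Q_{st}$, $Q_{[s,t]}$ are the laws
of $X_t$, $(X_s,X_t)$, $(X_u)_{s\le u\le t}$ under $Q$. Integrals with no
indicated measure are Lebesgue integrals. The projection on gradients
$\GG=\nabla\Delta^{-1}\Div$ is bounded on $L^q(\TT)$ for $1<q<\infty$, and on
H\"older spaces. We metrize $\Pi$ by
$\|\mu\|^2=\sum_n2^{-n}\la\varphi_n,\mu\ra^2$, where $(\varphi_n)$ is dense in
the unit ball of $C(\TT\times\TT)$.

\subsection*{Outline of the paper}
Section~\ref{s-class} builds smooth minimizers whose endpoint laws are dense in
$\Pi$. Section~\ref{s-smooth} shows that bounds on their cross-ratios give
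regularity in the limit. The cross-ratios are estimated in the mean in
Section~\ref{s-mom}, and uniformly in Section~\ref{s-sup}. The two theorems are
proved in Section~\ref{s-main}. Appendix~\ref{app} contains a gradient estimate
for a nonlocal parabolic system. It is independent of the rest and is used from
Section~\ref{s-class} on.

\section{Classical flows}\label{s-class}

\subsection*{Basic definitions}

\begin{definition}[Classical flow]
Let $p$ be smooth on $[0,T]\times\TT$ with zero mean at each time. Let
$f^a,g^a$ be finitely many smooth positive functions such that
\begin{equation}\label{system}
\partial_tf^a=\Delta f^a+pf^a,\qquad-\partial_tg^a=\Delta g^a+pg^a,\qquad
\sum_af^ag^a=1 .
\end{equation}
The associated \emph{classical flow} is the incompressible path measure
\[
P=\sum_af^a(0,X_0)\,e^{\int_0^Tp(t,X_t)dt}\,g^a(T,X_T)\,R .
\]
\end{definition}

This class is stable under time reversal and under restriction to a
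subinterval. Let $K(s,x;t,y)$ be the fundamental solution of the first equation
in \eqref{system}, and put
\[
\rho^a=f^ag^a,\qquad L(s,x;t,y)=\sum_af^a(s,x)g^a(t,y),\qquad\Gamma=KL .
\]
Then $\Gamma(s,\cdot\,;t,\cdot)$ is the density of $P_{st}$. A \emph{solution
since $s$} is a function $\int K(s,x;\cdot,\cdot)\,\mu(dx)$, where $\mu\ne0$ is
a finite positive measure.

From $\partial_t\rho^a=\Div(g^a\nabla f^a-f^a\nabla g^a)$ and $\sum\rho^a=1$,
we see that
\begin{equation}\label{v}
v:=\sum_a\rho^a\nabla\log f^a\quad\text{is divergence free.}
\end{equation}
If $f,\tilde f$ are positive solutions of the first equation, then
$F=\tilde f/f$ satisfies
\begin{equation}\label{ratio}
\partial_tF+b\cdot\nabla F=\Delta F,\qquad
b=-2\nabla\log f=2\,\GG\sum_a\rho^a\nabla\log\frac{f^a}f ,
\end{equation}
and so obeys the maximum principle. If $g$ solves the second equation, then
\begin{equation}\label{diss}
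\frac d{dt}\int fg\log F=-\int fg\,|\nabla\log F|^2 .
\end{equation}

Let $Q$ be incompressible with $Q_{0T}=\gamma$. Since $E_Q\int p\,dt=0$, the
Gibbs inequality for the bridges gives
\begin{equation}\label{gibbs}
H(Q|R^\gamma)\ge\int\log\frac{h_T(x,y)}{K(0,x;T,y)}\,\gamma(dxdy),
\quad\text{with equality if }Q=P .
\end{equation}
In particular, $P$ solves \eqref{bro} for its own endpoint law.

\subsection*{Existence}
For $\eta\in C(\TT\times\TT)$, let $Q^\eta$ minimize
$H(Q|R)-E_Q\,\eta(X_0,X_T)$ among incompressible $Q$. The entropy is strictly
convex and has compact sublevel sets. Hence $Q^\eta$ exists, is unique, and
depends continuously on $\eta$ for the uniform and weak topologies.

\begin{proposition}\label{exist}
Suppose $e^{\eta(x,y)}=\sum_aF_0^a(x)G_T^a(y)$ is a finite sum with smooth
positive factors. Then $Q^\eta$ is a classical flow. It has a solution $f$
since $0$ for which $\sup_t\|\nabla\log f\|_{L^{4d}}$ is bounded in terms of
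$d$, $T$, the number of terms, and the $C^1$ norms of $\log F_0^a$ and
$\log G_T^a$.
\end{proposition}

\begin{proof}
Write $S=\sum F^aG^a$. For $\lambda\in[0,1]$, consider the system
\begin{align*}
\partial_tF^a+b\cdot\nabla F^a&=\Delta F^a,&F^a(0)&=F_0^a,&
b&=2\lambda\,\GG\Big(S^{-1}\sum G^a\nabla F^a\Big),\\-\partial_tG^a+b'\cdot\nabla G^a&=\Delta G^a,&G^a(T)&=G_T^a,&
b'&=2\lambda\,\GG\Big(S^{-1}\sum F^a\nabla G^a\Big).
\end{align*}
Given $(F,G)\in C([0,T];C^1)$, compute the drifts with $S$ replaced by
$\max(S,\sum\min F_0^a\min G_T^a)$, and solve the linear equations. By the
$W^{2,1}_q$ estimates, this defines a continuous compact map, which is constant
for $\lambda=0$.

At a fixed point, each component stays between the extrema of its datum, so the
truncation is inactive. Duhamel's formula shows by induction that the fixed
point is smooth. Inequality \eqref{duh} bounds $\nabla F$ on a short initial
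interval, and Theorem~\ref{grad} bounds it afterwards. The same holds for
$\nabla G$, backwards in time. The Leray--Schauder theorem gives a solution for
$\lambda=1$, with the stated bound on $b$.

Write $b=-2\nabla\psi$ with $\psi$ smooth, and set $f^a=e^\psi F^a$ and
$g^a=e^{-\psi}G^a/S$. Since $b+b'=2\nabla\log S$, these functions solve the two
equations in \eqref{system} with two potentials $p$ and $p'$ that do not depend
on $a$. By the definition of $b$, the field $\sum g^a\nabla f^a$ is divergence
free. Differentiating $\sum f^ag^a=1$ in time therefore gives $p=p'$. Adding a
function of time to $\psi$ gives $p$ zero mean, and we take $f=e^\psi$.

Finally, $\log(dP/dR)-\eta(X_0,X_T)$ has the same expectation under every
incompressible $Q$. Thus $H(Q|R)-E_Q\eta-H(Q|P)$ is constant, and $P=Q^\eta$.
\end{proof}

\begin{lemma}\label{path}
Let $P_*$ be a classical flow with endpoint law $\gamma_*$. Let $\gamma\in\Pi$
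and $\eps>0$. There is a weakly continuous path $(P^s)_{0\le s\le1}$ of
classical flows, along which the bound of Proposition~\ref{exist} is uniform,
such that
\[
P^0=P_*,\qquad\|P^s_{0T}-\gamma\|\le\|\gamma_*-\gamma\|+\eps,\qquad
\|P^1_{0T}-\gamma\|\le\eps .
\]
In particular, the endpoint laws of classical flows are dense in $\Pi$.
\end{lemma}

\begin{proof}
We have $P_*=Q^{\eta_*}$ with $\eta_*=\log L(0,\cdot\,;T,\cdot)$. For $s\ge0$,
let $Q^s$ minimize
\[
H(Q|R)-E_Q\eta_*+\tfrac s2\|Q_{0T}-\gamma\|^2
\]
among incompressible $Q$. It depends continuously on $s$. By convexity,
$Q^s=Q^{\eta_s}$ with
\[
\eta_s=\eta_*-s\sum_n2^{-n}\la\varphi_n,Q^s_{0T}-\gamma\ra\varphi_n .
\]
Comparison with $P_*$ gives $\|Q^s_{0T}-\gamma\|\le\|\gamma_*-\gamma\|$.
Comparison with $P^{\gamma'}$, where $\gamma'$ is a mollification of $\gamma$,
gives $Q^s_{0T}\to\gamma$ as $s\to\infty$.

Fix a large range $[0,s_1]$. Take a smooth, strictly positive partition of
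unity $(\chi_i)$, with $\chi_i$ sharply concentrated near a point $x_i$.
Replace $e^{\eta_s}$ by
\[
e^{\eta_*}\sum_{i,j}e^{(\eta_s-\eta_*)(x_i,x_j)}\,\chi_i\otimes\chi_j .
\]
This changes nothing at $s=0$, and is an arbitrarily small uniform perturbation
for $s\le s_1$. Apply Proposition~\ref{exist} and rescale $s$. The last claim
follows by taking $P_*=R$.
\end{proof}

\section{From cross-ratios to smoothness}\label{s-smooth}

For a classical flow and $s<t$, put
\[
D(s,t)=\max_{x,x',y,y'}\log
\frac{K(s,x;t,y)\,K(s,x';t,y')}{K(s,x;t,y')\,K(s,x';t,y)} .
\]
If $f,\tilde f$ are solutions since $s$, the values of $\log(\tilde f/f)$ on
$[t,T]\times\TT$ lie in an interval of length $D(s,t)$. This is immediate at
time $t$, and follows from the maximum principle afterwards. Thus $D$ decreases
when the interval grows.

\begin{definition}[Controlled family]
A family of classical flows is \emph{controlled} if, for each $\tau>0$, the
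numbers $D(s,t)$ with $t-s\ge\tau$ are bounded over the family.
\end{definition}

\begin{lemma}\label{forward}
Suppose $D(s_0,s_1)\le A$ and $D(s_1,s_2)\le A$. Let $f,\tilde f$ be solutions
since $s_0$, let $\tau>0$, and let $q<\infty$. For $t\in[s_2+\tau,T]$,
\[
\|\nabla\log(\tilde f/f)(t)\|_\infty+\|\nabla\log f(t)\|_{L^q}
\le C(d,A,\tau,q).
\]
\end{lemma}

\begin{proof}
The function $k(x;t,y)=f(s_1,x)K(s_1,x;t,y)/f(t,y)$ is a probability density in
$x$. Fix $y_0$, and put $\mu=k(\cdot\,;s_2,y_0)\,\Leb$ and
\[
\mathbf F(t,y)=k(\cdot\,;t,y)/k(\cdot\,;s_2,y_0)\in L^2(\mu).
\]
This function solves \eqref{ratio}. It is bounded by $e^A$ at time $s_2$, hence
also later.

Normalize $F=\tilde f/f$ so that $1\le F\le e^A$ from time $s_1$ on. Since
$F(t,y)=\la F(s_1),\mathbf F(t,y)\ra_{L^2(\mu)}$, we have
$|\nabla\log F|\le e^A|\nabla\mathbf F|$. This applies in particular to
$\tilde f=f^a$. By \eqref{ratio}, $b=\GG j$ with
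$|j|\le2e^A|\nabla\mathbf F|$. Theorem~\ref{grad} bounds $\nabla\mathbf F$, and
both estimates follow.
\end{proof}

\begin{proposition}\label{stab}
Let $(P_n)$ be a controlled sequence whose endpoint laws $\gamma_n$ converge to
$\gamma$. Then $P_n\to P^\gamma$ weakly, $P^\gamma$ is regular, and the
pressures converge in $C^\infty_{\rm loc}((0,T)\times\TT)$. The bounds on $p$
and $\eta_{st}$ depend only on $d$, $T$ and the bounds on $D$.
\end{proposition}

\begin{proof}
\step{Identification of the limit}
By \eqref{value}, $H(P_n|R^{\gamma_n})$ is bounded. As
$R^{\gamma_n}\to R^\gamma$, the sequence $(P_n)$ is tight.

Apply Lemma~\ref{forward} at time $T$, and its time reversal at time $0$. They
show that $\log K_n(0,x;T,y)$ is uniformly Lipschitz, once a function of $x$
and a function of $y$ are subtracted. Since $\gamma_n$ and $\gamma$ have the
same marginals,
\[
\int\log(h_T/K_n)\,d(\gamma_n-\gamma)\to0 .
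\]
By \eqref{gibbs}, $\limsup H(P_n|R^{\gamma_n})\le H(P^\gamma|R^\gamma)$. By
lower semicontinuity, $P^\gamma$ is the only limit point.

\step{Interior estimates}
We drop the index $n$. On $[\tau,T-\tau]$, Lemma~\ref{forward} and its time
reversal bound the gradients of $\theta^a=\log(f^a/f^1)$ and
$\zeta^a=\log(g^a/g^1)$, uniformly in $a$. We have
\[
\rho^a=\frac{e^{\theta^a+\zeta^a}}{\sum_ce^{\theta^c+\zeta^c}},\qquad
(\partial_t-\Delta)\theta^a=|\nabla\theta^a|^2-b\cdot\nabla\theta^a,\qquad
b=2\,\GG\sum_c\rho^c\nabla\theta^c,
\]
and $\zeta^a$ solves the same equation backwards. The right-hand sides are
bounded in $L^\infty_tL^q_x$ for all finite $q$. By Duhamel's formula, the
gradients are bounded in $L^\infty_tC_x^{1/2}$ on a slightly smaller interval.

Suppose they are bounded in $L_t^\infty C_x^{k+1/2}$. Then so is
$\rho^a/\int\rho^a$, and so is $b$, because $\sum_a\int\rho^a=1$. Duhamel's
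formula then gains one derivative. Thus all space derivatives are bounded, and
the equations give the time derivatives.

Consequently, $\nabla\log f^a$ and $\nabla\log g^a$ are bounded with all their
derivatives, uniformly in $a$. So is $p$, which has zero mean and equals
$\partial_t\psi-\Delta\psi-|\nabla\psi|^2$ for $\psi=\log f^1$. The flow
satisfies \eqref{regular} with $\eta_{st}=\log L(s,\cdot\,;t,\cdot)$. All the
derivatives of this function are bounded, and so is the function itself because
$\iint KL=1$. The Arzel\`a--Ascoli theorem and the uniqueness of the pressure
conclude the proof.
\end{proof}

\section{Moments of the cross-ratios}\label{s-mom}

In this section $d$ is arbitrary and $T\le1$. Constants do not depend on the
classical flow.

\subsection*{Geometric means}
For $s<r<t$, define
\begin{gather*}
\psi_r(t,y)=\int\log K(r,z;t,y)\,dz,\qquad
\phi_r(s,x)=\int\log K(s,x;r,z)\,dz,\\
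\kappa_r(s,x;t,y)=K(s,x;t,y)\,e^{-\phi_r(s,x)-\psi_r(t,y)} .
\end{gather*}
By Jensen's inequality, $\kappa_r\ge1$, and $e^{\psi_r}$, $e^{\phi_r}$ are
supersolutions of the first and second equations in \eqref{system}. In
particular,
\begin{equation}\label{Dkappa}
D(s,t)\le2\max\log\kappa_r(s,\cdot\,;t,\cdot).
\end{equation}
On $(r,r')\times\TT$, put $\Xi_{r,r'}=-\psi_r-\phi_{r'}$.

Brownian bridges with independent uniform endpoints form an incompressible
measure. Jensen's inequality therefore gives
$\iint\log K(s,\cdot\,;t,\cdot)\ge\iint\log h_{t-s}\ge-C/(t-s)$.

Next, for $r_0<s\le t<r_1$,
\[
L(s,x;t,y)=\int\frac{K(r_0,z;s,x)\,K(t,y;r_1,z')}{K(r_0,z;r_1,z')}\,
P_{r_0r_1}(dzdz').
\]
By the equality case in \eqref{gibbs},
$\int\log K\,dP_{r_0r_1}\le\log\max h_{r_1-r_0}$. Since $P_{r_0r_1}$ has
uniform marginals, Jensen's inequality yields
\begin{equation}\label{Z}
Z:=\log L(s,x;t,y)-\psi_{r_0}(s,x)-\phi_{r_1}(t,y)\ge-C/(r_1-r_0).
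\end{equation}
Taking $(s,x)=(t,y)$, where $L=1$, we obtain for $r+\tau\le t\le r'-\tau$
\begin{equation}\label{L1}
\Xi_{r,r'}(t,\cdot)\ge-C/\tau,\qquad\int|\Xi_{r,r'}(t,\cdot)|\le C/\tau .
\end{equation}
Finally, for $r_0<s<r<t<r_1$ and $Y:=\log\kappa_r(s,x;t,y)\ge0$,
\begin{equation}\label{S}
S:=Y+Z=\log\Gamma(s,x;t,y)+\Xi_{r_0,r}(s,x)+\Xi_{r,r_1}(t,y).
\end{equation}

\subsection*{Gain of integrability}

\begin{lemma}\label{Xi}
For each integer $n\ge1$ there is $C_n$ such that, if $0<\tau\le r$ and
$r+2\tau\le r_1\le T$,
\[
\int_{r+\tau}^{r_1-\tau}\!\!\int|\Xi_{r,r_1}|^n\le C_n\tau^{-C_n}.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is \eqref{L1}. Assume the result for $n$, and put
$r_0=r-\tau/2$. Choose $s\in[r_0+\tau/8,r-\tau/8]$ such that
$\int|\Xi_{r_0,r}(s,\cdot)|^n\le C\tau^{-C}$.

Add the same constant $C/\tau$ to $Y$, $Z$ and to both functions $\Xi$ in
\eqref{S}. The identity is preserved, and all four are now larger than any
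prescribed constant. Write $\Xi=\Xi_{r,r_1}$. Below, derivatives act on $(t,y)$.

\step{A monotone quantity}
For fixed $x$, the functions $K$ and $L$ solve the two equations in
\eqref{system}. The supersolution property gives
\begin{align*}
\partial_tY&\le\Delta Y+2\nabla\log K\cdot\nabla Y-|\nabla Y|^2,\\
-\partial_tZ&\le\Delta Z+2\nabla\log L\cdot\nabla Z-|\nabla Z|^2,
\end{align*}
and $\partial_t\Gamma=\Div(\Gamma\nabla\log(K/L))$. Let $\Phi(Y,Z)$ satisfy
$\Phi_Y\le0\le\Phi_Z$. After integration by parts, the terms in $\Phi_{YZ}$
cancel and
\[
\frac d{dt}\int\Gamma\Phi\,dy\ge\int\Gamma\Big[(\Phi_Z+\Phi_{ZZ})|\nabla Z|^2
-(\Phi_Y+\Phi_{YY})|\nabla Y|^2\Big]dy .
\]
Take $\Phi=S^n\sinh(\lambda u)$, with $u=(Z-Y)/S\in[-1,1]$ and $\lambda=2n+2$.
Separating the cases $u\le1/2$ and $u\ge1/2$, we find
\[
\Phi_Z=S^{n-1}\big(n\sinh\lambda u+\lambda(1-u)\cosh\lambda u\big)\ge S^{n-1}.
\]
By symmetry $\Phi_Y\le-S^{n-1}$. The second derivatives are $O(S^{n-2})$, so
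they are absorbed because $S$ is large. Hence, for every time cutoff
$\chi\ge0$,
\begin{equation}\label{cacc}
\iiint\chi\,\Gamma S^{n-1}|\nabla S|^2\le C\iiint|\chi'|\,\Gamma S^n .
\end{equation}
The same inequality holds with $1$ in place of $n$.

\step{The term $\log\Gamma$}
Since $\int\Gamma\,dx=1$, identity \eqref{S} gives
$\nabla\Xi=\int\Gamma\nabla S\,dx$. Therefore
\[
I(t):=\iint\Gamma|\nabla\log\Gamma|^2\le\iint\Gamma|\nabla S|^2 .
\]
The Gagliardo--Nirenberg inequality gives $\iint\Gamma^{1+2/d}\le C(1+I)$. By
Jensen's inequality and \eqref{L1}, $\iint\Gamma S\le C/\tau+C\sqrt I$. Use
\eqref{cacc} with exponent $1$ and $\chi$ the square of a cutoff, and absorb
$\sqrt I$. This bounds the integral of $I$ over $[r+\tau/2,r_1-\tau/2]$ by
$C\tau^{-C}$. The same bound follows for $\iiint\Gamma(\log_+\Gamma)^n$.

Both marginals of $\Gamma$ are uniform. By \eqref{S} and the induction
hypothesis, the right-hand side of \eqref{cacc} is thus at most $C\tau^{-C}$.
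Here $\chi$ is supported in the last interval and equals $1$ on
$[r+\tau,r_1-\tau]$.

\step{Conclusion}
Either $\Gamma\le e^{-\Xi/2}$ or $S\ge\Xi/2$. Hence
$\int\Gamma S^{1-n}dx\le C\,\Xi^{1-n}$, and by the Cauchy--Schwarz inequality
\[
\Xi^{n-1}|\nabla\Xi|^2\le C\int\Gamma S^{n-1}|\nabla S|^2\,dx .
\]
Poincar\'e's inequality for $\Xi^{(n+1)/2}$, centered at a median, gives
\[
\int\Xi^{n+1}\le C\int\Xi^{n-1}|\nabla\Xi|^2+C\Big(\int\Xi\Big)^{n+1}.
\]
Integrating in time and using \eqref{L1} proves the case $n+1$.
\end{proof}

\begin{proposition}\label{moments}
For each $n$ there is $C_n$ such that
\[
\int_{T/5}^{2T/5}\!ds\int_{3T/5}^{4T/5}\!dt
\iint\big(\log\kappa_{T/2}(s,x;t,y)\big)^n\,dx\,dy\le C_nT^{-C_n}.
\]
\end{proposition}

\begin{proof}
Use \eqref{Z}, \eqref{S} and Lemma~\ref{Xi} with $r_0=T/10$, $r=T/2$ and
$r_1=9T/10$, together with $(\log_+\Gamma)^n\le C\,\Gamma$.
\end{proof}

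\section{A universal bound on the cross-ratios}\label{s-sup}

In this section $d\le7$. The goal is Theorem~\ref{univ}, which bounds $D(s,t)$
independently of the flow.

\subsection*{Choice of a time interval}
Consider a classical flow with $T\le1$. Fix an exponent $\ell\ge1$, to be
chosen at the end. As $p$ is bounded, $K$ is comparable to the heat kernel, so
\[
A:=\sup_{s<t}\,(t-s)^\ell D(s,t)<\infty .
\]
Assume $A\ge4$. Restrict the flow to an interval where half of this supremum is
reached, and call it $[0,\delta]$. With $\Lambda=D(0,\delta)$,
\begin{equation}\label{pick}
\Lambda\ge\tfrac12A\delta^{-\ell}\ge2/\delta,\qquad
D(s,s+h)\le\Lambda_h:=2(\delta/h)^\ell\Lambda .
\end{equation}
We write $U\lesssim U'$ if $U\le C\Lambda^\omega U'$, where $C$ and $\omega$ do
not depend on the flow, and \emph{$\omega$ does not depend on $\ell$}. We put
$\delta'=\delta/100$.

\subsection*{Backward diffusions}
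For a solution $f$, the \emph{$f$-diffusion} runs backwards in time with
generator $\Delta+2\nabla\log f\cdot\nabla$. Started from $(t,y)$, its density
at time $s<t$ is $f(s,x)K(s,x;t,y)/f(t,y)$. Let $J$ be an interval before $t$,
and let $f,\tilde f$ be solutions since $\inf J-h$. By \eqref{diss},
\begin{equation}\label{budget}
E^f\int_J|\nabla\log(\tilde f/f)|^2(s,X_s)\,ds\le\Lambda_h .
\end{equation}

The \emph{$v$-diffusion} runs backwards with generator $\Delta+2v\cdot\nabla$.
By \eqref{v}, it preserves Lebesgue measure. Its transition densities over a
time $\tau\le1$ are at most $C_d\tau^{-d/2}$. This is Nash's estimate
\cite{Nash}, whose energy proof is not affected by a divergence-free drift.

We compare the two diffusions through the field $w=v-\nabla\log f^1$.

\begin{definition}
Let $\alpha\ge1$ and $t_*\ge\delta'$. Property $\mathrm H(\alpha,t_*)$ holds if
for every $N>0$ there are nonnegative functions $V_N,e_N$ such that
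\[
|w|^2\le NV_N+e_N\ \text{ on }[t_*,\delta]\times\TT,\qquad
\int_{t_*}^\delta\!\int e_N\lesssim N^{1-\alpha}.
\]
Here $V_N$ must be a mixture, of total mass at most one, of functions
$|\nabla\log(f/f^1)|^2$ with $f$ a solution since $t_*-\delta'$.
\end{definition}

We have $|w|^2\le\sum\rho^a|\nabla\log(f^a/f^1)|^2$, so \eqref{diss} gives
$\int_{\delta'}^\delta\int|w|^2\le\Lambda_{\delta'}\lesssim1$. Thus
$\mathrm H(1,\delta')$ holds with $V_N=0$ and $e_N=|w|^2$. The same choice
works for any $\alpha$ as long as $N\lesssim1$.

The next lemma says that every $f$-diffusion spreads out at some scale, and
that small scales occur only on small sets.

\begin{lemma}\label{spread}
Assume $\mathrm H(\alpha,t_*)$. Let $0<\bar\alpha<\alpha$ and $h\le\delta'$.
There are $c=c(\alpha,\bar\alpha)>0$ and sets
$B_j\subset[t_*,\delta]\times\TT$, $j\ge0$, with
\[
|B_j|\lesssim(\Lambda_h/h)^{\alpha-1}\,2^{-j\bar\alpha},
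\]
which have the following property. Let $J\subset[t_*,\delta]$ be an interval of
length $h$, and let $f$ be a solution since $\inf J-h$. Let $\rho(s,x)$ be the
density of the $f$-diffusion started from any point later than $J$. If
$j_0\le j_1$ and $2^{-j_0}\le ch/\Lambda_h$, then
\begin{equation}\label{spreadeq}
\int_J\!\int\Big[\rho\1_{B_{j_1}}+\min\big(\rho,2C_d2^{j_0d/2}\big)
+\sum_{j_0<j\le j_1}\min\big(\rho,2C_d2^{jd/2}\1_{B_{j-1}}\big)\Big]\ge\frac h4 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=1-\bar\alpha/\alpha$ and $N_j=c\,h\,2^{j(1-\eps)}/\Lambda_h$. Let
$B_j$ be the set of $(t,x)$ with $t-2^{-j}\ge t_*$ and
\[
E^v_{t,x}\int_{t-2^{-j}}^te_{N_j}(s,X_s)\,ds>c\,2^{-j\eps}.
\]
Invariance of Lebesgue measure gives
$|B_j|\le c^{-1}2^{-j(1-\eps)}\iint e_{N_j}$, which is the stated bound.

\step{A stopping rule}
Draw $t$ uniformly in the later half of $J$, independently of the path. If
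$(t,X_t)\in B_{j_1}$, we \emph{abort}. Otherwise we follow the path backwards
from $t$ through consecutive windows $W_{j_1},W_{j_1-1},\dots,W_{j_0}$, where
$W_j$ has length $2^{-j}$. For small $c$, they all lie in $J$. We stop at the
end of $W_j$ if $j=j_0$, or if the current point belongs to $B_{j-1}$. Thus
each window $W_j$ that is entered starts outside $B_j$.

\step{The two diffusions are close}
On $W_j$,
\[
|v-\nabla\log f|^2\le
\big(2|\nabla\log(f/f^1)|^2+2N_jV_{N_j}\big)+2e_{N_j}.
\]
Let $\mathcal A_1$ and $\mathcal A_2$ be the integrals of these two terms along
the stopped path. A given time lies in $W_j$ with probability at most
$2^{1-j}/h$. By \eqref{budget}, $E^f\int_JV_N\le4\Lambda_h$. Hence
\[
E^f\mathcal A_1\le\sum_{j\ge j_0}\frac{2^{1-j}}h(2+8N_j)\Lambda_h\le C_\eps c .
\]
Given a starting point $(t,X_t)\notin B_{j_1}$, the definition of the sets
$B_j$ gives $E^v\mathcal A_2\le2c\sum_j2^{-j\eps}\le C_\eps c$.

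Stop the path prematurely if $\int|v-\nabla\log f|^2$ reaches $1/200$. Given
$(t,X_t)$, Girsanov's theorem bounds the relative entropy of the two stopped
laws by $1/200$. By Pinsker's inequality, they differ by at most $1/20$ on
every event. For the $f$-diffusion, two consequences follow.
\begin{itemize}
\item The density of its stopped law with respect to that of the $v$-diffusion
exceeds $2$ with probability at most $1/10$.
\item A premature stop forces $\mathcal A_1\ge1/400$ or $\mathcal A_2\ge1/400$.
So it has probability at most $800\,C_\eps c+1/20$.
\end{itemize}
Call \emph{success} the event that we do not abort and that neither of these
happens. For small $c$, we abort or succeed with probability at least $1/2$.

\step{Conclusion}
Given $t$, consider a success that ends with $W_j$. The final position has a
density bounded by $\rho$. By Nash's estimate on the window $W_j$, this density
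is also bounded by $2C_d2^{jd/2}$. It vanishes outside $B_{j-1}$ if $j>j_0$.
The time $t$ has density $2/h$, and $W_j$ ends at $t$ minus a constant. Summing
the probabilities of abortion and of success gives \eqref{spreadeq}.
\end{proof}

\subsection*{Improving the exponent}

\begin{lemma}\label{improve}
If $\alpha<7/2$, then $\mathrm H(\alpha,t_*)$ implies
$\mathrm H(\alpha',t_*+2\delta')$ for every $1\le\alpha'<7/(7-2\alpha)$.
\end{lemma}

\begin{proof}
Fix $\bar\alpha<\alpha$ close to $\alpha$, and an integer $m\ge1$. Put
$n=16m(m+2)$ and $h=\delta'/(2n)$. Cut $[t_*,t_*+\delta']$ into $2n$ intervals
of length $h$, and let $J_1<\dots<J_n$ be those of even rank.

Apply Lemma~\ref{spread} with the least admissible $j_0$ and with $j_1=j_0+m$.
Below, $m^C$ denotes a power of $m$ that may depend on $\ell$. We have
$\Lambda_h/h\lesssim m^C$ and $2^{j_0}\lesssim m^C$. On $[t_*,t_*+\delta']\times\TT$, put
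\[
\beta=2C_d\Big(2^{j_0d/2}+\sum_{j_0<j\le j_1}2^{jd/2}\1_{B_{j-1}}\Big),
\qquad\bar\beta=\beta+\infty\cdot\1_{B_{j_1}} .
\]
Since $d\le7$,
\begin{equation}\label{sizes}
\iint\beta\lesssim m^C2^{m(7/2-\bar\alpha)},\qquad
|B_{j_1}|\lesssim m^C2^{-m\bar\alpha}.
\end{equation}
Each of the $m+2$ terms in \eqref{spreadeq} is at most $\min(\rho,\bar\beta)$.
Hence, whenever the lemma applies to $J_i$,
\begin{equation}\label{fraction}
\frac1h\int_{J_i}\int\min(\rho,\bar\beta)\ge\frac1{4(m+2)} .
\end{equation}

\step{A decomposition}
Fix $(t,y)$ with $t\ge t_*+2\delta'$, and write $K(s,x)=K(s,x;t,y)$. The
solution $f_0=\sum_ag^a(t,y)f^a$ satisfies
\[
f_0(t,y)=1,\qquad\nabla f_0(t,y)=v(t,y),\qquad f_0K=\Gamma(\cdot,\cdot\,;t,y).
\]
Draw independent uniform times $s_i\in J_i$. Define $f_i$ recursively as the
nonnegative solution since $s_i$ such that
\[
f_iK=(f_{i-1}K-\bar\beta)_+\quad\text{at time }s_i .
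\]
These solutions decrease with $i$, and
\[
f_{i-1}(t,y)-f_i(t,y)=\int\min(f_{i-1}K,\bar\beta)(s_i,x)\,dx .
\]
Unless it vanishes, $f_{i-1}$ is a solution since $\inf J_i-h$. Its diffusion
from $(t,y)$ has density $f_{i-1}K/f_{i-1}(t,y)$, and $f_{i-1}(t,y)\le1$. So
\eqref{fraction} applies, and averaging over the times $s_i$ gives
\[
E[f_n(t,y)]\le\Big(1-\frac1{4(m+2)}\Big)^n\le2^{-4m}.
\]

Put $\bar s=t_*+\delta'$ and $\xi(s,x)=\nabla\log\big(K(s,x;\cdot,\cdot)/f^1\big)(t,y)$.
Write $f_0=\sum_i(f_{i-1}-f_i)+f_n$. Represent $f_{i-1}-f_i$ by its datum at
time $s_i$, and $f_n$ by its datum at time $\bar s$. Differentiation at $(t,y)$
gives
\[
w(t,y)=\sum_i\int\min(f_{i-1}K,\bar\beta)\,\xi\,(s_i,x)\,dx
+\int f_nK\,\xi\,(\bar s,x)\,dx .
\]
The weights have total mass one. They are bounded by $\beta$ outside $B_{j_1}$
in the sum, and by $\Gamma$ everywhere. The last weight has mass $f_n(t,y)$.
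Apply the Cauchy--Schwarz inequality to these three parts and average over the
$s_i$:
\begin{equation}\label{three}
|w(t,y)|^2\le\frac3h\iint\beta|\xi|^2
+\frac3h\iint_{B_{j_1}\cap\{s\le\bar s\}}\Gamma|\xi|^2
+3\cdot2^{-4m}\int\Gamma|\xi|^2(\bar s,x)\,dx .
\end{equation}

\step{The new exponent}
The function $\beta$ does not depend on $(t,y)$. So the first term of
\eqref{three} has the form $NV$ required in
$\mathrm H(\cdot,t_*+2\delta')$, with
$N\lesssim m^C2^{m(7/2-\bar\alpha)}$. For each $(s,x)$ with $s\le\bar s$,
\eqref{diss} gives
\[
\int_{t_*+2\delta'}^\delta\int\Gamma|\xi|^2\,dy\,dt\le\Lambda_{\delta'}\lesssim1 .
\]
By \eqref{sizes}, the last two terms of \eqref{three} therefore form a function
$e$ with $\iint e\lesssim m^C2^{-m\bar\alpha}$.

Given $N$, take the largest $m$ for which the first bound is at most $N$. If
there is none, then $N\lesssim1$ and we take $e_N=|w|^2$. We obtain every
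exponent with $\alpha'-1<\bar\alpha/(7/2-\bar\alpha)$. As $\bar\alpha$ is
arbitrarily close to $\alpha$, this is the claim.
\end{proof}

\begin{theorem}\label{univ}
Let $d\le7$. There are $A_0$ and $\ell$, depending only on $d$, such that every
classical flow satisfies $D(s,t)\le A_0(t-s)^{-\ell}$ whenever $0<t-s\le1$.
\end{theorem}

\begin{proof}
By restriction we may assume $T\le1$. We have to bound the number $A$ above.

\step{Iteration}
The orbit of $1$ under $\alpha\mapsto7/(7-2\alpha)$ begins with
\[
1,\quad\tfrac75,\quad\tfrac53,\quad\tfrac{21}{11},\quad\tfrac{11}5,\quad
\tfrac{35}{13},\quad\tfrac{13}3 .
\]
By continuity, six applications of Lemma~\ref{improve} give
$\mathrm H(4,13\delta')$.

Apply Lemma~\ref{spread} with $\bar\alpha=15/4>d/2$ and $h=\delta'$. We can
choose an admissible $j_0$, with $2^{j_0}\lesssim1$, such that
$\sum_{j>j_0}2C_d2^{jd/2}|B_{j-1}|\le h/8$. Let $j_1\to\infty$. The first term
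in \eqref{spreadeq} tends to zero, since $\rho$ is integrable and
$|B_{j_1}|\to0$. Thus there is $M\le C\Lambda^\omega$, with $\omega$
independent of $\ell$, such that
\begin{equation}\label{notrap}
\frac1h\int_J\int\min(\rho,M)\ge\frac18
\end{equation}
for all $J,f,\rho$ as in Lemma~\ref{spread}.

\step{Bridges meet typical pairs of points}
Fix $x,y$ and put $r=\delta/2$. Take intervals $J_1\subset[\delta/5,2\delta/5]$
and $J_2\subset[3\delta/5,4\delta/5]$ of length $h$. Let $f=K(0,x;\cdot,\cdot)$.
For $t_i\in J_i$, the $f$-diffusion from $(\delta,y)$ has the two-time density
\[
\pi=\frac{K(0,x;t_1,z_1)\,K(t_1,z_1;t_2,z_2)\,K(t_2,z_2;\delta,y)}
{K(0,x;\delta,y)} .
\]
Apply \eqref{notrap} on $J_2$, and then on $J_1$ to the diffusion restarted
from $(t_2,z_2)$. This shows that $\iint\min(\pi,M^2)\,dz_1dz_2$ has average at
least $1/64$ over $J_1\times J_2$.

On the set $\{\log\kappa_r(t_1,z_1;t_2,z_2)\le\sqrt\Lambda\}$, the middle kernel
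is at most $e^{\sqrt\Lambda}e^{\phi_r(t_1,z_1)}e^{\psi_r(t_2,z_2)}$. Since
$e^{\phi_r}$ and $e^{\psi_r}$ are supersolutions, this set has $\pi$-mass at
most $e^{\sqrt\Lambda}/\kappa_r(0,x;\delta,y)$. We bound the Lebesgue measure of
its complement by Proposition~\ref{moments}, and obtain
\[
\frac1{64}\le\frac{e^{\sqrt\Lambda}}{\kappa_r(0,x;\delta,y)}
+C\Lambda^{2\omega}\,\delta^{-C_n-2}\,\Lambda^{-n/2}.
\]

\step{Conclusion}
Choose an integer $n\ge4\omega+4$, and then $\ell=C_n+2$. This is legitimate
because $\omega$ does not depend on $\ell$. By \eqref{pick},
$\delta^{-\ell}\le\Lambda$, so the last term is at most $C/\Lambda$. If
$\Lambda$ is large, we get $\kappa_r(0,x;\delta,y)\le128\,e^{\sqrt\Lambda}$ for
all $x,y$. Then \eqref{Dkappa} gives $\Lambda\le2\sqrt\Lambda+2\log128$. Hence
$\Lambda$ is bounded, and so is $A\le2\Lambda$.
\end{proof}

\section{Smoothness of the pressure}\label{s-main}

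\subsection*{Dimension at most seven}

\begin{theorem}\label{main}
Let $d\le7$ and $T>0$. For every $\gamma\in\Pi$, the solution $P^\gamma$ of
\eqref{bro} is regular. For all $k$ and $\tau>0$, its pressure satisfies
\[
\|p\|_{C^k([\tau,T-\tau]\times\TT)}\le C(d,T,k,\tau).
\]
The functions $\eta_{st}$ in \eqref{regular} are also bounded in each $C^k$
independently of $\gamma$.
\end{theorem}

\begin{proof}
By Theorem~\ref{univ}, the family of all classical flows is controlled. By
Lemma~\ref{path}, $\gamma$ is a limit of their endpoint laws.
Proposition~\ref{stab} applies.
\end{proof}

\begin{remark}
If $\gamma$ has finite entropy, then $P^\gamma\ll R$. By martingale
convergence, $dP^\gamma/dR$ is the almost sure limit of \eqref{regular} as
$s\downarrow0$ and $t=T-s$. This is the form expected in \cite{ACLZ,BL}, with
an additive part given by a smooth pressure.
\end{remark}

\subsection*{Arbitrary dimension}

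\begin{lemma}\label{slab}
The path in Lemma~\ref{path} is a controlled family. So is any family of
classical flows whose pressures are uniformly bounded on $J\times\TT$, where
$J$ is a fixed interval of positive length.
\end{lemma}

\begin{proof}
Suppose that $b=-2\nabla\log f$ is bounded in $L^\infty_tL^{4d}_x$ on an
interval containing $[s,t]$. By the Harnack inequality of Aronson and Serrin
\cite{AS}, positive solutions of \eqref{ratio} on $(s,t]$ satisfy
$\max F(\frac{s+t}2)\le C\min F(t)$. Here $C$ depends on $d$, $t-s$ and the
bound on $b$. By the maximum principle, $\max F(t)\le C\min F(t)$. Taking
$F=K(s,x;\cdot,\cdot)/f$ gives $D(s,t)\le2\log C$. This proves the first claim.

If $p$ is bounded on $J$, then $K$ is comparable to the heat kernel there. Let
$t_0$ be the midpoint of $J$. Lemma~\ref{forward} bounds $b$ on $[t_0,T]$, so
$D$ is controlled on subintervals of $[t_0,T]$. Time reversal does the same on
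$[0,t_0]$. Every interval has at least half of its length in one of these two.
\end{proof}

\begin{theorem}\label{generic}
Let $d\ge1$ and $T>0$. The set of $\gamma\in\Pi$ for which $P^\gamma$ is regular
contains an open dense subset of $\Pi$. There is $T_0(d)$ such that this set is
all of $\Pi$ when $T\ge T_0(d)$.
\end{theorem}

\begin{proof}
\step{An open dense set}
Fix a classical flow $P_*$ with pressure $p_*$ and endpoint law $\gamma_*$. For
a classical flow, let $m(P)$ be the maximum of $|p-p_*|$ on
$[T/3,2T/3]\times\TT$.

There is $\eps>0$ such that no classical flow has both $m(P)=1$ and
$\|P_{0T}-\gamma_*\|\le3\eps$. Otherwise we would find a sequence with
$m(P_n)=1$ whose endpoint laws tend to $\gamma_*$. It is controlled by
Lemma~\ref{slab}, and Proposition~\ref{stab} gives $m(P_n)\to0$, a
contradiction.

Let $\|\gamma-\gamma_*\|<\eps$, and take the path of Lemma~\ref{path} with a
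tolerance $\eps'\le\eps$. Its endpoint laws stay within $3\eps$ of $\gamma_*$.
By Lemma~\ref{slab} and Proposition~\ref{stab}, $s\mapsto m(P^s)$ is
continuous. It starts at $0$, so it stays below $1$. Letting $\eps'\to0$, we
see that $\gamma$ is a limit of endpoint laws of a controlled sequence. Hence
$P^\gamma$ is regular, with $|p-p_*|\le1$ on the middle third. Since the laws
$\gamma_*$ are dense, the first claim follows.

\step{Large viscosity}
Let $P$ be a classical flow on $[0,T]$ with endpoint law $\gamma$. By
\eqref{value} and Pinsker's inequality, $P-R^\gamma$ tends to zero in total
variation as $T\to\infty$, uniformly in $P$. On the central interval of length
one, $R^\gamma$ is uniformly close to $R$.

For $T\ge T_0(d)$, the first step therefore applies to the restriction of $P$
to this interval, with $P_*=R$ and time horizon one. This restriction solves
\eqref{bro} for its own endpoint law. By uniqueness of the pressure, $|p|\le1$
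on a fixed interval of length $1/3$. By Lemma~\ref{slab}, the family of all
classical flows is controlled. We conclude as in Theorem~\ref{main}.
\end{proof}

\appendix
\section{A nonlocal parabolic system}\label{app}

\begin{theorem}\label{grad}
Let $\mathcal H$ be a separable Hilbert space. Let
$F:[0,T]\times\TT\to\mathcal H$ and $j:[0,T]\times\TT\to\mathbb R^d$ be smooth,
with
\[
\partial_tF+b\cdot\nabla F=\Delta F,\qquad b=\GG j,\qquad|F|\le M,\qquad
|j|\le M|\nabla F| .
\]
Then $|\nabla F(t,x)|\le C(d,M,\tau)$ for $t\ge\tau>0$.
\end{theorem}

For $q>\max(d,1)$ and $\sigma\le1$, Duhamel's formula and the $L^q$ bound on
$\GG$ give
\begin{equation}\label{duh}
\|\nabla F(t)\|_\infty\le\|\nabla e^{\sigma\Delta}F(t-\sigma)\|_\infty
+C\sigma^{\frac12-\frac d{2q}}\sup_{[t-\sigma,t]}\|\nabla F\|_\infty^2 .
\end{equation}
It will therefore be enough to prove a H\"older estimate.

\subsection*{Weighted estimates}
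Functions are extended periodically to $\mathbb R^d$, and constants depend on
$d$ and $M$. Let $W=c_d(1+|x|^2)^{-(d+1)/2}$ be normalized to have mass one. Let
$\la\cdot\ra_{r,y}$ denote the average against $W_{r,y}=r^{-d}W((\cdot-y)/r)$.
If $r'/r\in[1/\lambda,\lambda]$ and $|y-y'|\le\lambda r$, the weights $W_{r,y}$
and $W_{r',y'}$ are comparable, with a constant depending on $\lambda$. Put
\[
O(t,y,r)=\min_{c\in\mathcal H}\la|F(t)-c|^2\ra_{r,y}.
\]
An \emph{$r$-curve} is a solution of $\dot\xi=\la b(t)\ra_{r,\xi}$.

\begin{lemma}\label{cz}
At each time,
$\big\la|b-\la b\ra_{r,y}|^2\big\ra_{r,y}\le C\la|\nabla F|^2\ra_{r,y}$.
\end{lemma}

\begin{proof}
Let $a(\varrho)$ be the $L^2$ mean oscillation of $b$ on the ball
$B(y,\varrho)$, and let $\iota(\varrho)$ be the $L^2$ mean of $j$ on it. We have
$b=\nabla u$ with $\Delta u=\Div j$. Comparing $u$ with its harmonic
replacement gives
\[
a(\vartheta\varrho)\le C\vartheta\,a(\varrho)+C\vartheta^{-d/2}\iota(\varrho).
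\]
Fix $\vartheta$ with $C\vartheta\le\vartheta^{3/4}$, and put
$\varrho_k=\vartheta^{-k}r$. As $a$ is bounded, iteration gives
$a(\varrho_k)\le C\sum_{l>k}\vartheta^{3(l-k)/4}\iota(\varrho_l)$. By Young's
inequality,
$\sum_{k\ge0}\vartheta^ka(\varrho_k)^2\le C\sum_{k\ge0}\vartheta^k\iota(\varrho_k)^2$.

Let $\bar b$ be the mean of $b$ on $B(y,r)$. The $L^2$ mean of $b-\bar b$ on
$B(y,\varrho_k)$ is at most $C\sum_{l\le k}a(\varrho_l)$. Apply Young's
inequality again, and note that $W_{r,y}$ is comparable to
$\sum_k\vartheta^k\varrho_k^{-d}\1_{B(y,\varrho_k)}$.
\end{proof}

\begin{lemma}\label{energy}
Let $\lambda\ge1$. Let $\xi$ be an $r$-curve on an interval $I=[s,s']$ of length
at most $\lambda r^2$. Put $c=\la F(s)\ra_{r,\xi(s)}$ and $O=O(s,\xi(s),r)$.
\begin{enumerate}
\item We have
$\sup_I\la|F-c|^2\ra_{r,\xi}+\int_I\la|\nabla F|^2\ra_{r,\xi}\le C_\lambda O$.
\item There is $\eps_\lambda>0$ with the following property. Suppose
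$O\le\eps_\lambda$. Let $\xi'$ be an $r'$-curve, with
$r'/r\in[1/\lambda,\lambda]$ and $|\xi'-\xi|\le\lambda r$ at some time of $I$.
Then $\xi'-\xi$ varies by at most $r$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $u=b-j$ is divergence free. Put $U=|F-c|^2$ and $\Phi=e^{\mu U}-1$,
where $2\mu=1+M^2/4$. Then $\Phi$ is bounded and comparable to $U$, and
\[
(\partial_t+u\cdot\nabla-\Delta)\Phi
=e^{\mu U}\big(-2\mu|\nabla F|^2-\mu j\cdot\nabla U-\mu^2|\nabla U|^2\big)
\le-|\nabla F|^2 .
\]
Integrate against $W_{r,\xi}$, and use $|\nabla W|+|\Delta W|\le CW$ and
Lemma~\ref{cz}:
\[
\frac d{dt}\la\Phi\ra+\la|\nabla F|^2\ra
\le\frac C{r^2}\la\Phi\ra+\frac Cr\la\Phi|u-\dot\xi|\ra
\le\frac C{r^2}\la\Phi\ra+\frac12\la|\nabla F|^2\ra .
\]
Gronwall's lemma gives (1).

As long as $|\xi'-\xi|\le(\lambda+1)r$, Lemma~\ref{cz} and the comparability of
the weights give $|\dot\xi'-\dot\xi|\le C_\lambda\la|\nabla F|^2\ra_{r,\xi}^{1/2}$.
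By (1), the time integral of this bound is at most $C_\lambda r\sqrt O$, which
proves (2).
\end{proof}

\subsection*{Decay of small oscillations}
For $z=(t,x)$, let $\xi_{z,r}$ be the $r$-curve through $z$, and put
\[
o(z,r)=O\big(t-r^2,\xi_{z,r}(t-r^2),r\big).
\]

\begin{lemma}\label{decay}
There are $\theta\in(0,1/2]$ and $\eps\in(0,\eps_{1/\theta}]$ such that
$o(z,r)\le\eps$ implies $o(z,\theta r)\le\frac12o(z,r)$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$ and $t=0$. Move to the frame of $\xi_{z,1}$, and subtract
a constant from $F$, so that $\la|F(-1)|^2\ra=o:=o(z,1)$. The drift becomes
$\tilde b=b-\dot\xi_{z,1}$. By Lemmas~\ref{cz} and~\ref{energy},
\[
\sup_{[-1,0]}\la|F|^2\ra+\int_{-1}^0\la|\nabla F|^2+|\tilde b|^2\ra\le Co .
\]
Choose $s\in[-2\theta^2,-\theta^2]$ with
$\la|\nabla F(s)|^2\ra\le C\theta^{-2}o$. For $\nu\in(0,1)$, write
$F(s)=F_1+F_2+F_3$, where
\begin{gather*}
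F_1=F(s)-e^{\nu^2\Delta}F(s),\qquad F_2=e^{(1+s+\nu^2)\Delta}F(-1),\\
F_3=-\int_{-1}^se^{(s-s'+\nu^2)\Delta}(\tilde b\cdot\nabla F)(s')\,ds' .
\end{gather*}
Since $W(x+y)\le C(1+|y|)^{d+1}W(x)$, we have
$\la|F_1|^2\ra\le C\nu^2\theta^{-2}o$. For $|x|\le2$ and $\sigma\le2$, the
Euclidean heat kernel at time $\sigma$ between $x$ and $y$ is at most
$C\sigma^{-d/2}W(y)$. Hence, on $B(0,2)$, we have
$|F_2|+|\nabla F_2|\le C\sqrt o$ and $|F_3|\le C\nu^{-d}o$.

Let $y$ be the position of $\xi_{z,\theta}$ at time $s$. By
Lemma~\ref{energy}(2), $|y|\le1$. Thus $W_{\theta,y}\le C\theta W$ outside
$B(0,2)$, and $W_{\theta,y}\le C\theta^{-d}W$ inside. Moreover
$\int_{B(0,2)}|x-y|^2W_{\theta,y}\le C\theta$. Comparing $F(s)$ with the
constant $F_2(y)$ gives
\[
O(s,y,\theta)\le C\big(\theta+\nu^2\theta^{-d-2}+\nu^{-2d}o\big)\,o .
\]
By Lemma~\ref{energy}(1), $o(z,\theta)\le C\,O(s,y,\theta)$. Choose $\theta$,
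then $\nu$, then $\eps$ small.
\end{proof}

\subsection*{The cost of a large oscillation}
Given $r_0$, put $r_k=\theta^kr_0$. For $z=(t,x)$ with $t\ge r_0^2$, let $k(z)$
be the least $k\ge0$ with $o(z,r_k)\le\eps$. It is finite because $F$ is smooth
and bounded. By Lemma~\ref{decay},
\begin{equation}\label{geom}
o(z,r_k)\le2^{k(z)-k}\eps\qquad\text{for }k\ge k(z).
\end{equation}

\begin{lemma}\label{gain}
There are $\eta>0$ and an integer $l$, independent of $r_0$, with the following
property. If $k(z)\ge1$ and $t\ge2r_0^2$, there is $z'=(t',x')$ such that
\[
t-r_0^2\le t'\le t,\qquad|F(z')|^2\ge|F(z)|^2+\eta,\qquad k(z')\ge k(z)-l .
\]
\end{lemma}

\begin{proof}
Rescale so that $r_{k(z)-1}=1$ and $t=0$, and write $\xi_k=\xi_{z,\theta^k}$.
Then $o(z,1)>\eps$, while $o(z,\theta^k)\le2^{1-k}\eps$ for $k\ge1$.

\step{Comparison with Brownian motion}
Define $\zeta$ by $\zeta(0)=x$ and $\dot\zeta=\dot\xi_k$ on
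$I_k=[-\theta^{2k},-\theta^{2k+2}]$, $k\ge0$. By Lemma~\ref{energy}(2),
$|\xi_k-\xi_{k+1}|\le\theta^{k+1}$ on $[-\theta^{2k+2},0]$. Hence
$|\zeta-\xi_k|\le\theta^k$ on $I_k$, and $|\zeta-\xi_0|\le2$ on $[-1,0]$.

Let $\mathbf P$ be the law on $[0,1]$ of the diffusion
$dX_s=-b(-s,X_s)\,ds+\sqrt2\,dB_s$ started at $x$. Let $\mathbf Q$ be the law of
$\zeta(-s)+\sqrt2B_s$. For $-s\in I_k$, the density of $X_s$ under $\mathbf Q$
is at most $CW_{\theta^k,\xi_k(-s)}$. Girsanov's theorem and
Lemmas~\ref{cz} and~\ref{energy} give
\[
H(\mathbf Q|\mathbf P)=\frac14E_{\mathbf Q}\int_0^1|b-\dot\zeta|^2
\le C\sum_{k\ge0}o(z,\theta^k)\le C .
\]

\step{Increase of $|F|^2$}
Let $\lambda\ge4$. We claim that for suitable $\lambda$ and $\eta$, some $z'$
with $-1\le t'\le0$ and $|x'-\xi_0(t')|\le\lambda$ satisfies
$|F(z')|^2\ge|F(z)|^2+\eta$.

Suppose not. Let $\sigma$ be the first time at which
$|X_s-\xi_0(-s)|=\lambda$, capped at $1$. The process $F(-s,X_s)$ is a
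$\mathbf P$-martingale, so $E_{\mathbf P}|F(-\sigma,X_\sigma)-F(z)|^2\le\eta$.
Every event $\mathcal E$ satisfies the entropy inequality
\[
\mathbf Q(\mathcal E)\le
\frac{H(\mathbf Q|\mathbf P)+\log2}{\log(1/\mathbf P(\mathcal E))}.
\]
Apply it to $\mathcal E=\{|F(-\sigma,X_\sigma)-F(z)|>\eta^{1/4}\}$, and note
that $\mathbf Q(\sigma<1)\le C/\lambda$. We obtain
\[
E_{\mathbf Q}|F(-1,X_1)-F(z)|^2\le
C\big(\sqrt\eta+|\log\eta|^{-1}+\lambda^{-1}\big).
\]
Under $\mathbf Q$, the density of $X_1$ is bounded below on each ball
$B(\xi_0(-1),\varrho)$. The weight $W_{1,\xi_0(-1)}$ has mass at most
$C/\varrho$ outside this ball. Taking $\varrho$ large, then $\lambda$ large and
$\eta$ small, we get $o(z,1)\le\eps$. This is a contradiction.

\step{The scale of $z'$}
If $k(z')<k(z)-l$, then $o(z',1)\le2^{-l}\eps$ by \eqref{geom}. Apply
Lemma~\ref{energy} to $\xi_{z',1}$ on $[t'-1,0]$. For large $l$, this curve is
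within $\lambda+1$ of $\xi_0$ at time $-1$, and
$o(z,1)\le C_\lambda2^{-l}\eps\le\eps$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
We may assume $T=\tau\le1$. Fix an integer $n>M^2/\eta$ and put
$r_0^2=\tau/(2n+4)$. Suppose $k(z)>nl$ at a point with $t\ge\tau/2$. Then
Lemma~\ref{gain} can be applied $n$ times, and $|F|^2$ increases by more than
$M^2$. This is impossible.

By \eqref{geom} and Lemma~\ref{energy}, we therefore have
$O(t,x,r_k)\le C2^{-k}$ for all $k$, all $x$ and all $t\ge\tau/2$. By
Campanato's criterion, $F(t)$ is bounded in $C^\beta$, where
$\theta^{2\beta}=1/2$.

Put $B(t)=\|\nabla F(t)\|_\infty$, $q=2d/\beta$ and $\varsigma=1/2-\beta/4$.
Choose $t$ maximizing $(t-\tau/2)^\varsigma B(t)$. Define $\sigma$ by
$\sigma^\varsigma B(t)=c$, with $c$ a small constant. If the maximum is at least
$2c$, then $\sigma\le(t-\tau/2)/2$ and $B\le2B(t)$ on $[t-\sigma,t]$. In that
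case \eqref{duh} gives
\[
B(t)\le C\sigma^{(\beta-1)/2}+\tfrac12B(t),
\qquad\text{hence}\qquad B(t)\le CB(t)^{\frac{1-\beta}{1-\beta/2}} .
\]
In both cases the maximum is bounded, and so is $B(\tau)$.
\end{proof}

\end{document}
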